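\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cw}{cw}

\title{Irreducibility of the Swap Chain for Exact Tests in the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An exact goodness-of-fit test for the Ising model requires samples from the configurations with $a$ ones and $b$ disagreeing edges. Mart\'in del Campo, Cepeda and Uhler proposed to draw them by swapping pairs of spins while letting $b$ vary by $2(d-1)$, and stated that this chain is irreducible in every dimension $d$ when $a$ is small compared to the lattice. We study the chain at all densities. For $d=2$ we prove that it never has more than two classes and that it is irreducible outside a small region around the checkerboard. For even side lengths we determine this region exactly. For $d\ge3$ we show that the statement is false, even for sparse configurations, and we replace it by sharp bounds: away from the checkerboard, the variation needed on a lattice of side $n$ is of order $n^{d-2}$ in the worst case. For typical samples from any fixed Ising model a bounded variation suffices.
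\end{abstract}

\maketitle

\section{Introduction}

The Ising model~\cite{Ising} is the basic null model for binary data on a lattice. It has two sufficient statistics: the number $a$ of ones and the number $b$ of edges whose ends disagree. Given these, the data are uniformly distributed on a finite set $S(a,b)$, whatever the parameters are. A goodness-of-fit test can therefore be based on a single observed configuration, provided one can sample from $S(a,b)$.

Besag and Clifford~\cite{BC89} suggested a Markov chain that swaps a one with a zero whenever $b$ is preserved. This chain is reducible in general~\cite{BB00}. The Markov bases of Diaconis and Sturmfels~\cite{DS98} would restore irreducibility, but they are out of reach for lattices of realistic size. Mart\'in del Campo, Cepeda and Uhler~\cite{MCU} kept the swaps and enlarged the state space instead. Their main theorems \cite[Theorems 3.7 and 3.9]{MCU} state that $S(a,b)$ becomes connected once the second statistic may deviate from $b$ by $2(d-1)$, provided that $a$ is much smaller than the number of sites. Their argument for $d=2$ rebuilds a configuration in an empty part of the lattice, so it does not reach data that are spread over the whole lattice. For $d\ge3$ it is only sketched.

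In this paper we remove the sparsity assumption. For $d=2$ we show that $S(a,b)$ always consists of at most two classes (Theorem~\ref{T:2d}). If the free sites form an $m\times n$ rectangle with even sides $6\le m\le n$, there is a single class \emph{if and only if}
\[
b\;\le\;2mn-m+2-2\dist\bigl(a,\,[\tfrac{mn}2,\tfrac{mn}2+3]\bigr).
\]
For the other parities we prove a sufficient condition of the same form. Whenever $mn$ is even, one additional move, a reflection, makes the chain irreducible for every $(a,b)$. For $d\ge3$ we show that \cite[Theorem 3.9]{MCU} fails for a cube of side three, and that no deviation depending only on $d$ can repair it. In Theorem~\ref{T:d} we bound the necessary deviation for every $(a,b)$. For sparse data the bound is $O(b^{(d-2)/(d-1)})$, and cubes attain it.

We know of no other work on the connectivity of this chain. Xi and Sullivant~\cite{XS} avoid the question by using sequential importance sampling. The closest results concern energy barriers in metastability. Nardi, Zocca and Borst~\cite{NZB} found the barrier between the two checkerboards in the hard-core model, and our count over pairs of rows adapts their method. Kim~\cite{Kim} treats barriers for nearest-neighbor exchanges on a torus. The obstruction we use for $d\ge3$, the cost of starting a new layer on a face of a cube, is familiar from Ben Arous and Cerf~\cite{BAC}. In those works the energy is bounded on one side only, whereas here it is bounded on both. We separate the two constraints by a cycle space argument of the kind used by Tim\'ar~\cite{Timar}. Other borrowed ideas are credited where they appear.

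Section~\ref{s:background} fixes the notation. Section~\ref{s:main} contains the two main theorems, and Section~\ref{s:testing} discusses what they mean for testing and what remains open. The supporting results are proved in the appendices.

\section{Background}\label{s:background}

\subsection{Ising model}
As in \cite[Section 3.1]{MCU}, the spins on the boundary of the lattice are fixed to zero. The remaining sites form a box $\Lambda=[n_1]\times\dots\times[n_d]\subset\Z^d$, where $d\ge2$ and $[n]=\{1,\dots,n\}$. We put $N=|\Lambda|$. A \emph{configuration} is identified with its set of ones $A\subseteq\Lambda$. The sites of $A$ are \emph{particles} and the other sites of $\Lambda$ are \emph{holes}. We write $A+x$ and $A-x$ for adding and deleting a site, $x\sim y$ for adjacency, and $\deg_Ax$ for the number of neighbors of $x$ in $A$, whether or not $x\in A$.

Let $e(A)$ be the number of edges of $\Z^d$ with both ends in $A$, and $T_2(A)$ the number with exactly one end in $A$. The Ising model gives $A$ a probability proportional to $\exp(\alpha|A|+\beta T_2(A))$. Since $T_2(A)=2d|A|-2e(A)$, the \emph{sample space} is
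\[
S(a,b)=\{A:|A|=a,\ T_2(A)=b\}=\{A:|A|=a,\ e(A)=e_0\},\qquad e_0:=da-b/2 .
\]
We always assume that it is nonempty. A \emph{run} is a maximal segment of particles in a coordinate direction. The total number of runs is $T_2(A)/2$. Finally, $P_0$ and $P_1$ denote the two \emph{checkerboards}, that is, the two color classes of $\Lambda$, with $(1,\dots,1)\in P_1$. Thus $|P_0|=\lfloor N/2\rfloor$ and $|P_1|=\lceil N/2\rceil$.

\subsection{Swaps and the expanded sample space}
A \emph{swap} moves one particle to any hole, and a \emph{flip} adds or deletes one particle. A \emph{path} is a sequence of configurations in which consecutive terms differ by a swap. Two configurations are \emph{joined below $t$} if some path between them has $e\le t$ throughout, and \emph{joined above $s$} if some path has $e\ge s$ throughout.

\begin{defn}
The \emph{width} $w(a,b)$ is the least $w$ such that any two members of $S(a,b)$ are connected by a path on which $|T_2-b|\le w$. For $d=2$, two members of $S(a,b)$ belong to the same \emph{class} if they are connected by a path on which $|T_2-b|\le2$.
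\end{defn}

The algorithm of~\cite{MCU} proposes uniformly random swaps, rejects those that lead to $|T_2-b|>2(d-1)$, and records the visits to $S(a,b)$. The recorded chain is irreducible exactly when $w(a,b)\le2(d-1)$.

\section{Connecting the sample space}\label{s:main}

\subsection{Reduction to one-sided constraints}
The upper and the lower constraint on $e$ can be treated separately, using two unrelated paths. The following two lemmas are proved in Appendix~\ref{A:general}.

\begin{lem}\label{L:split}
Suppose that $t-s\ge2d-1$, or that $d=2$ and $t-s\ge2$. If $X$ and $Y$ are joined above $s$ and also joined below $t$, then they are connected by a path on which $s\le e\le t$.
\end{lem}

For the upper constraint we may also let the number of particles vary.

\begin{lem}\label{L:flip}
Let $|X|=|Y|=a$ and let $t$ be an integer. Suppose that a sequence of swaps and flips leads from $X$ to $Y$, and that one of the following holds:
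\begin{enumerate}
\item[(i)] every term $Z$ has $|Z|\ge a$ and $e(Z)\le t+(|Z|-a)$;
\item[(ii)] every term $Z$ has $|Z|\le a$ and $e(Z)\le t-(2d-1)(a-|Z|)$.
\end{enumerate}
Then $X$ and $Y$ are joined below $t$.
\end{lem}

\subsection{Irreducibility in two dimensions}
Let $\Lambda$ have $m$ rows and $n$ columns, with $4\le m\le n$, and put
\[
a_0=\lfloor mn/2\rfloor,\qquad \mu=\lfloor m/2\rfloor,\qquad j=a-a_0,\qquad b_0=4a_0-2\mu+2 .
\]
If $mn$ is even, we fix a reflection $A\mapsto\bar A$ of $\Lambda$ that reverses a side of even length. It exchanges $P_0$ and $P_1$. The next four propositions are proved in Appendix~\ref{A:2d}. The first shows that the lower constraint is never an obstacle.

\begin{prop}\label{P:above}
Any two configurations $X,Y$ of the same size are joined above $\min\{e(X),e(Y)\}-1$.
\end{prop}

For the upper constraint we use the following normal forms.

\begin{defn}
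A configuration $A$ is \emph{$P_i$-pure} if $A\subseteq P_i$ or $A\supseteq P_i$. It is \emph{pure} if it is $P_0$-pure or $P_1$-pure.
\end{defn}

\begin{prop}\label{P:pure}
Every configuration $X$ is joined below $e(X)+1$ to a pure configuration $Y$ with $e(Y)\le e(X)$. Two $P_i$-pure configurations $Y,Y'$ of the same size are joined below $\max\{e(Y),e(Y')\}$.
\end{prop}

It remains to find the cost of passing from one checkerboard to the other.

\begin{prop}\label{P:join}
Let $X$ be $P_0$-pure and $Y$ be $P_1$-pure, both of size $a$ and with $e\le t$. They are joined below $t$ if $t\ge\mu+\max\{j,3j\}$. If $m$ is even, then $t\ge\mu+\max\{j,2j,3j-3\}$ is enough.
\end{prop}

\begin{prop}\label{P:separate}
Let $mn$ be even. Suppose that $t<\mu+\max\{j,3j-3\}$, or that $m,n\ge6$ are both even and $t<\mu+2j$. Then no configuration $A$ of size $a$ is joined to $\bar A$ below $t$.
\end{prop}

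We can now prove the first main result.

\begin{thm}\label{T:2d}
Let $d=2$ and $4\le m\le n$.
\begin{enumerate}
\item[(a)] Every $S(a,b)$ has at most two classes. If it has two and $mn$ is even, the reflection exchanges them.
\item[(b)] If $b\le b_0-2|a-a_0|$, then there is only one class.
\item[(c)] If $mn$ is even and $b>b_0-2\max\{a_0-a,\ a-a_0-3\}$, then there are two classes.
\item[(d)] If $m,n\ge6$ are both even, then there is only one class if and only if
\[
b\le b_0-2\dist\bigl(a,[a_0,a_0+3]\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $t=e_0+1$. By Proposition~\ref{P:above}, any two members of $S(a,b)$ are joined above $e_0-1$. By Lemma~\ref{L:split}, they are therefore in the same class if and only if they are joined below $t$. By Proposition~\ref{P:pure}, each member is joined below $t$ to a pure configuration, and all members that reach $P_i$-pure configurations with the same $i$ lie in one class. The reflection preserves $S(a,b)$ and interchanges the two values of $i$. This proves (a).

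Since $t=2a_0+2j-b/2+1$, an inequality $t\ge\mu+\varphi$ is equivalent to $b\le b_0-2(\varphi-2j)$. Parts (b), (c) and (d) follow from Propositions~\ref{P:join} and~\ref{P:separate} by taking $\varphi=\max\{j,3j\}$, $\varphi=\max\{j,3j-3\}$ and $\varphi=\max\{j,2j,3j-3\}$, respectively.
\end{proof}

When $mn$ is even, (b) and (c) decide every case with $a\le a_0$, and all but at most three values of $b$ for each larger $a$. When $mn$ is odd, Lemma~\ref{L:ladder} below shows that $S(a,4a)$ has two classes for $a_0-\mu+2<a\le a_0$. So in that case too, $b_0$ in (b) can be increased by at most an absolute constant.

\begin{ex}
Neither of the levels $b\pm2$ can be dropped from (b). A $2\times2$ square cannot move without the level $b+2$; see \cite[Example 3.1]{MCU}. For the other level take $m=7$ and $n=11$, and place side by side three checkerboards of widths $3,3,5$, each with occupied corners. Then $(a,b)=(40,144)$, so (b) applies. Every particle has at most one occupied neighbor and every hole has at least three, so every swap lowers $T_2$. Without the level $b-2$, this configuration cannot reach the one with widths $5,3,3$.\qed
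\end{ex}

\subsection{Higher dimensions}
Now let $d\ge3$ and $\Lambda=[n]^d$. Implied constants depend only on $d$. We begin with a counterexample to \cite[Theorem 3.9]{MCU}.

\begin{ex}\label{E:cube}
Let $Q=[\ell]^d$ with $3\le\ell<n$. A path from $Q$ to a translate of $Q$ contains a configuration with exactly two particles outside $Q$. Deleting two sites of $Q$ destroys at least $2d$ edges, because all degrees in $Q$ are at least $d$ and no two corners are adjacent. Adding two sites outside $Q$ creates at most three edges. So $T_2$ has grown by at least $4d-6>2(d-1)$, however large the lattice is.\qed
\end{ex}

The upper bounds on the width rest on two results, which are proved in Appendix~\ref{A:d}.

\begin{prop}\label{P:compress}
Any two members of $S(a,b)$ are joined above $e_0-O\bigl(\min\{b^{(d-2)/(d-1)},n^{d-2}\}\bigr)$.
\end{prop}

\begin{lem}\label{L:interpolate}
For any $X,Y\subseteq\Lambda$ there is a sequence of swaps and flips from $X$ to $Y$ with the following property. Every term $Z$ has size between $|X|$ and $|Y|$, and for some $\tau\in[0,1]$ depending on $Z$,
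\[
|Z|=(1-\tau)|X|+\tau|Y|+O(1),\qquad e(Z)=(1-\tau)e(X)+\tau e(Y)+O\bigl(1+(\tau N)^{1-1/d}\bigr).
\]
\end{lem}

Let $\theta=b/(dN+dn^{d-1})$. This is the proportion of disagreeing edges among the edges that meet $\Lambda$. We assume $n\ge2$ and $a\ge1$, so that $0<\theta<1$.

\begin{thm}\label{T:d}
Let $d\ge3$ and $\Lambda=[n]^d$.
\begin{enumerate}
\item[(a)] For every $(a,b)$,
\[
w(a,b)=O\Bigl(\min\bigl\{b^{\frac{d-2}{d-1}},\ n^{d-2},\ \theta^{1-d}\bigr\}+\min\bigl\{n^{d-1},\ (1-\theta)^{1-d}\bigr\}\Bigr).
\]
\item[(b)] If $3\le\ell<n$, then $w(\ell^d,2d\ell^{d-1})\ge\max\{4d-6,\ 2(d-2)\lfloor\ell/d^2\rfloor^{d-2}\}$.
\item[(c)] If $n$ is even, then $w(N/2,dN)\ge n^{d-1}/(2d)$.
\end{enumerate}
\end{thm}

In particular, fix $0<\varepsilon<1$ and consider the sample spaces with $\theta\le1-\varepsilon$. Their largest width has order exactly $n^{d-2}$ as $n\to\infty$. Their widths are also $O_\varepsilon(b^{(d-2)/(d-1)})$ uniformly in $n$, and the exponent is optimal. By (c), the restriction on $\theta$ cannot be omitted.

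\begin{proof}
(a) By Lemma~\ref{L:split} it is enough to treat the two constraints separately. We use the elementary bound
\begin{equation}\label{eq:nucleation}
\sup_{x\ge0}\,\bigl(cx^{1-1/d}-\delta x\bigr)\le c^d\delta^{1-d}\qquad(c,\delta>0).
\end{equation}

We first join any two members of $S(a,b)$ above $e_0$ minus a constant times the first minimum. Proposition~\ref{P:compress} does this unless $\theta^{1-d}$ is the smallest term, and it also does so if $b<4dn^{d-1}$, since then $n^{d-1}=O(\theta^{1-d})$. Suppose that $b\ge4dn^{d-1}$, and let $Y$ consist of the first $a$ sites in lexicographic order. It has at most one run on each line, so $T_2(Y)\le2dn^{d-1}$ and $e(Y)-e_0\ge b/4\ge\theta N/4$. By Lemma~\ref{L:interpolate} and \eqref{eq:nucleation}, every member of $S(a,b)$ is joined to $Y$ above $e_0-O(\theta^{1-d})$.

For the upper constraint put $k=a-N/2$, so that $(dN-b)/(2d)=e_0/d-k$. Let $F(Z)=e(Z)-|Z|$ if $k\le0$, and $F(Z)=e(Z)-(2d-1)|Z|$ if $k>0$. For $X\in S(a,b)$ let $\Delta=F(X)-F(P_1)$. If $k\le0$, then $\Delta\ge e_0-k\ge e_0/d-k$. If $k>0$, then $e_0\ge e(\Lambda)-2d(N-a)=2dk-dn^{d-1}$, and so
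\[
\Delta\ge e_0-(2d-1)k=\Bigl(\frac{e_0}d-k\Bigr)+\Bigl(1-\frac1d\Bigr)(e_0-2dk)\ge\frac{e_0}d-k-dn^{d-1}.
\]
In both cases $\Delta\ge(1-\theta)N/2-(d+1)n^{d-1}$. Lemma~\ref{L:interpolate} gives a sequence from $X$ to $P_1$ on which
\[
F(Z)-F(X)\le-\tau\Delta+O\bigl(1+(\tau N)^{1-1/d}\bigr).
\]
The right side is always at most $O(n^{d-1})$. If $(1-\theta)n\ge4(d+1)$, then $\Delta\ge(1-\theta)N/4$, and by \eqref{eq:nucleation} it is at most $O((1-\theta)^{1-d})$. Now concatenate the sequences of two members of $S(a,b)$, and apply Lemma~\ref{L:flip}(i) if $k\le0$ and Lemma~\ref{L:flip}(ii) if $k>0$. The two members are joined below $e_0$ plus a constant times the second minimum.

(b) The first bound is Example~\ref{E:cube}. Let $s=\lfloor\ell/d^2\rfloor\ge1$ and $k=ds^{d-1}\le\ell^{d-1}$. A path from $Q=[\ell]^d$ to a translate contains a configuration $A$ with exactly $k$ particles outside $Q$. For some $i$, at least $s^{d-1}$ of them have $x_i>\ell$. The Loomis--Whitney inequality~\cite{LW} says that the product of the sizes of the $d-1$ coordinate projections of a finite set $T\subset\Z^{d-1}$ is at least $|T|^{d-2}$. Hence $T$ meets at least $(d-1)|T|^{(d-2)/(d-1)}$ axis-parallel lines. Apply this in each hyperplane $x_i=c>\ell$ and use the subadditivity of $x\mapsto x^{(d-2)/(d-1)}$. We find that $A$ meets at least $(d-1)s^{d-2}$ lines that miss $Q$. On the other hand, $A$ misses at most $dk/\ell\le s^{d-2}$ of the lines that meet $Q$. Counting runs gives $T_2(A)-T_2(Q)\ge2(d-2)s^{d-2}$.

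(c) A path from $P_0$ to $P_1$ contains a configuration $A$ with $|A\cap P_0|=N/4$. This $A$ agrees with $P_0$ at exactly half of the sites. Call a set of sites \emph{uniform} if $A$ agrees on it with one of the checkerboards. Fix a direction and tile $\Lambda$ by $2\times n$ strips running in that direction. By inequality \eqref{eq:ladder} of Appendix~\ref{A:2d}, at most $e(A)$ of the strips are not uniform. Hence at most $2e(A)$ lines in each direction are not uniform. Take two independent random sites, and turn one into the other by changing one coordinate at a time. With probability $1/2$, one of the $d$ steps must use a line that is not uniform. Each of these lines is uniformly distributed among the lines of its direction, so $1/2\le2d\,e(A)/n^{d-1}$. Finally, $dN-T_2(A)=2e(A)$.
\end{proof}

\section{Consequences for goodness-of-fit testing}\label{s:testing}

Let $d=2$ and let $mn$ be even. The reflection is an involution that preserves both statistics, so proposing it with a fixed probability leaves the uniform distribution stationary. By Theorem~\ref{T:2d}(a), the resulting chain is irreducible on every $S(a,b)$. For data that come from the null model, even this change is rarely needed.

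\begin{cor}
Fix $d\ge2$ and $\alpha,\beta\in\mathbb R$. There are constants $c>0$ and $w$, with $w=2$ if $d=2$, such that the following holds for large $n$. A sample $A$ from the Ising model on $[n]^d$ satisfies $w(|A|,T_2(A))\le w$ with probability at least $1-\exp(-cn^d)$.
\end{cor}

\begin{proof}
Choose $\lfloor N/2\rfloor$ disjoint edges in $\Lambda$. Given all other spins, each of them takes each of its four states with probability at least some $p=p(\alpha,\beta,d)>0$. By comparison with a binomial distribution, each state occurs at least $pN/4$ times, except with probability $\exp(-cN)$. Then $\theta$ is bounded away from $0$ and $1$, and Theorem~\ref{T:d}(a) applies if $d\ge3$. If $d=2$, then $e_0\ge pN/4$. Also $e_0\ge e(\Lambda)-4(N-a)+e(\Lambda\setminus A)\ge4j-2n-2+pN/4$. So $e_0\ge\mu+\max\{j,3j\}$ for large $n$, and Theorem~\ref{T:2d}(b) applies.
\end{proof}

Some questions remain. For rectangles with an odd side we have not found the exact set of reducible sample spaces. For $d\ge3$ our bounds are sharp in the worst case, but we do not determine the order of $w(a,b)$ for each pair $(a,b)$. We make no claim about mixing times. The boundary convention also matters: on a torus covered by stripes of width two, every swap raises $T_2$ by at least $4$.

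\appendix

\section{Proofs of the reductions}\label{A:general}

\subsection{Proof of Lemma~\ref{L:split}}
Let $J$ be the graph whose vertices are the configurations of size $a=|X|$ and whose edges are the swaps. It is the graph of the hypersimplex $\{x\in[0,1]^\Lambda:\sum x_v=a\}$, all of whose $2$-faces are triangles. The $2$-skeleton of a convex polytope is simply connected, so every closed walk in $J$ is a sum of triangles modulo $2$ (see also~\cite{Maurer}). An edge $\{C+u,C+v\}$ lies in the two cliques
\[
\{C+x:x\in\Lambda\setminus C\}\qquad\text{and}\qquad\{D-y:y\in D\},\quad\text{where }D=C+u+v.
\]
Every triangle containing this edge lies in one of them.

Call a vertex \emph{low}, \emph{middle} or \emph{high} according as $e<s$, $s\le e\le t$ or $e>t$. Call an edge \emph{crossing} if exactly one of its ends is high. We will prove the following claim.
\begin{itemize}
\item[$(*)$] Both cliques of a crossing edge contain middle vertices, and all of these lie in one component of the subgraph induced by the middle vertices.
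\end{itemize}
Assume $(*)$ and label each crossing edge by that component. Both $X$ and $Y$ are middle; let $K$ be the component of $X$. A triangle has no crossing edge or two, and in the second case they share a clique and hence a label. So every closed walk uses edges labeled $K$ an even number of times. The path below $t$ uses none. On the path above $s$, the edges labeled $K$ are exactly those with one end in $K$ and one end outside $K$. Their number is even, so $Y\in K$, as required.

Claim $(*)$ is clear for an edge with a middle end. Since $e(C+x)=e(C)+\deg_Cx$, a swap changes $e$ by at most $2d$. So if $t-s\ge2d-1$, there are no other crossing edges. What remains is $d=2$, $t=s+2$, and an edge $\{C+u,C+v\}$ with $e(C)=s-1$, $\deg_Cu=0$ and $\deg_Cv=4$. We measure $e$ relative to $e(C)$, so the middle values are $1,2,3$.

Put $B=C+v$. From now on, particles, holes and degrees refer to $B$. Thus $u$ is a hole of degree $0$ and $v$ is a particle of degree $4$. Call a site of $\Lambda$ \emph{good} if its degree is $1$, $2$ or $3$. If $x$ is a good hole, then $C+x$ is middle. If $y$ is a good particle, then $D-y$ is middle. Let $Q$ be the connected component of $v$ in $B$. Its topmost and bottommost sites are good particles. On any lattice path in $\Lambda$ from $u$ to $B$, the first site of positive degree is a good hole. So both cliques contain middle vertices.

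For a good hole $x$ and a good particle $y$, let $k=\deg x-\deg y-[x\sim y]$, where $[\cdot]$ denotes an indicator. Then $-3\le k\le2$. The vertices $C+x$ and $D-y$ have the common neighbors
\[
C+x+v-y\qquad\text{and}\qquad C+x+u-y,
\]
whose values are $4+k$ and $k+[x\sim u]+[y\sim v]$. One of these is middle unless
\begin{enumerate}
\item[(I)] $\deg x=3$, $\deg y=1$, $x\sim u$ and $y\sim v$; or
\item[(II)] $k=0$, $x\not\sim u$ and $y\not\sim v$.
\end{enumerate}
So $(*)$ can fail only if every pair $(x,y)$ satisfies (I) or (II). Then $[x\sim u]=[y\sim v]$ for all pairs, so either all pairs satisfy (I) or all satisfy (II). We rule out both. The \emph{rim} is the cycle of sites of $\Lambda$ with fewer than four neighbors in $\Lambda$.

Suppose that all pairs satisfy (I). Each good hole is then adjacent to $u$ and to three particles, so it is not on the rim. Hence the rim consists only of particles or only of holes. In the first case a corner is a good particle of degree $2$. In the second case the site above a topmost particle is a good hole of degree $1$. Both contradict (I).

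Suppose that all pairs satisfy (II), so that
\begin{equation}\label{eq:II}
\deg x-\deg y=[x\sim y]\qquad\text{for all good holes $x$ and good particles $y$.}
\end{equation}
The neighbors of $u$ and $v$ are not good. So $Q$ contains all sites within distance $2$ of $v$, and no particle is within distance $2$ of $u$.

We claim that no good hole $x$ is adjacent to a good particle $y$. Suppose otherwise. The top and bottom rows of $Q$ are at least four apart, so some good particle $y'$ is not adjacent to $x$. The sites $u$ and $y$ differ by at least $2$ in some coordinate, say in their rows. One of the five columns around $v$ is at distance at least $2$ from $y$. Walking from $u$ along its row, and then along this column to a particle, we meet a good hole $x'\not\sim y$. Now \eqref{eq:II} gives $\deg x'=\deg y=\deg x-1=\deg y'-1$, which contradicts \eqref{eq:II} for the pair $(x',y')$.

It follows that all good sites have the same degree $r$. It also follows that no $2\times2$ square in $\Lambda$ is \emph{split} into a row of particles and a row of holes, since all four of its sites would be good. Take a topmost site of degree $4$. A site diagonally above it has degree $2$ or $3$, so $r\ge2$. Therefore a topmost site of $Q$ has a horizontal neighbor in $Q$. As there is no split square, $Q$ meets the top row of $\Lambda$. A hole on the rim next to a site of $Q$ would form an adjacent good pair with it. So $Q$ contains the whole rim, and a corner shows that $r=2$. Finally, let $x$ be a topmost site in the component of $u$ in $\Lambda\setminus B$. It is not on the rim, it has a particle above it, and it has a neighboring hole. So $x$ is good and has exactly two neighboring holes, one of which is in its row. This gives a split square, a contradiction.\qed

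\subsection{Proof of Lemma~\ref{L:flip}}
(i) We use only that $f=e$ is nonnegative, integer valued and increasing, and has the following property: if $f(C)>0$, then some $x\in C$ satisfies $f(Z-x)<f(Z)$ for all $Z\supseteq C$. Note that $t\ge f(X)\ge0$.

Suppose that the largest size in the sequence is $r>a$, and put $t'=t+r-a\ge1$. For a term $Z$ of size $r$, let $\mathcal N(Z)$ be the set of all $Z-x$ with $f(Z-x)\le t'-1$. This set is nonempty, and any two of its members differ by a swap. It contains every term of size $r-1$ that is next to $Z$ in the sequence. Let $C+u$ and $C+v$ be consecutive terms of size $r$. If $f(C)=0$, then $C$ belongs to both $\mathcal N(C+u)$ and $\mathcal N(C+v)$. Otherwise, with $x$ as above, these two sets contain $C+u-x$ and $C+v-x$, which differ by a swap. So all terms of size $r$ can be replaced by admissible terms of size $r-1$. We conclude by induction on $r$.

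(ii) Apply the same argument to the sets of holes $H=\Lambda\setminus Z$ and the function
\[
f(H)=e(H)+\sum_{x\in H}(2d-\deg_\Lambda x)=e(Z)-e(\Lambda)+2d|H|.
\]
It has the required properties, and (ii) says that $f(H)\le t_0+|H|-(N-a)$, where $t_0=t-e(\Lambda)+2d(N-a)$.\qed

\section{Proofs for the 2-dimensional model}\label{A:2d}

\subsection{Proof of Proposition~\ref{P:above}}
We may assume that $a=|X|>0$. Say that $Z$ is \emph{reachable} from $X$ if $e(Z)\ge e(X)$ and the two are joined above $e(X)-1$. This relation is transitive.

\emph{Step 1: some reachable $Z$ is a rectangle together with a segment, possibly empty, along one of its sides.} Among all reachable $Z$ and all rectangles $P\subseteq Z$, maximize first the width $\lambda$ of $P$ and then its height. If $P$ has the full height of $\Lambda$, exchange the roles of rows and columns and choose again. If the new $P$ also has full height, then $Z=\Lambda$ and we are done. So we may assume that $\Lambda$ contains a segment $L$ of $\lambda$ sites directly above or below $P$. Over all optimal $(Z,P)$ and all such $L$, choose a longest interval $L'\subseteq L\cap Z$. Then $L'\ne L$. Suppose that $Z\neq P\cup L'$.

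If $L'\ne\emptyset$, a site $x\in L\setminus L'$ next to $L'$ is a hole with two neighbors in $P\cup L'$. Some particle $y\notin P\cup L'$ has degree at most $2$. Indeed, if $Z$ sticks out of the rectangle $P\cup L$, take an end of its outermost row or column on that side. Otherwise take the leftmost or the rightmost site of $Z\cap L$. Moving $y$ to $x$ does not lower $e$ and lengthens $L'$, a contradiction.

If $L'=\emptyset$, then by the maximality of $L'$ and of $\lambda$ no edge joins $P$ to $Z'=Z\setminus P$. Put $k=\min\{\lambda,|Z'|\}$. Move the first $k$ particles of $Z'$ in reading order, one at a time, to the first $k$ sites of $L$. After $i$ moves, $2i-1$ edges have been gained inside $P\cup L$ and at most $2i$ have been lost inside $Z'$. The first horizontal run of $Z'$ has length at most $k$, and removing its last particle costs at most one edge. So at most $2k-1$ edges are lost in total. The result is reachable, which is again a contradiction.

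\emph{Step 2.} Slide the segment to an end of its side; this does not change $e$. We obtain a Young diagram anchored at a corner of its bounding rectangle. For a $p\times q$ rectangle $B$ put $\sigma(B)=p+q$. Let $\rho(A)=2a-e(A)$ be the number of runs, and put $\sigma=\max\{\rho(X),\rho(Y)\}$. The diagrams obtained from $X$ and $Y$ have bounding rectangles with $\sigma(B)\le\sigma$. We must connect them by a path on which $\rho\le\sigma+1$.

Fix a rectangle $B\subseteq\Lambda$ with $|B|\ge a$ and $\sigma(B)\le\sigma+1$, and a corner of $B$. Order $B$ row by row from that corner. In a Young diagram at that corner, repeatedly move the last particle to the first hole. This preserves Young diagrams and ends at the initial segment of the order. Sliding the incomplete row then gives a diagram at the horizontally adjacent corner, and the same can be done with columns. All these configurations have at most one run in each row and column of $B$, so $\rho\le\sigma(B)$. Hence all Young diagrams of size $a$ at the four corners of $B$ lie in one component $[B]$ of the set $\{\rho\le\sigma+1\}$.

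If $B\subseteq B'$ are two such rectangles with a common corner, then $[B]=[B']$. So a rectangle with $\sigma(B)\le\sigma$ can be translated by one unit without changing $[B]$, by passing through the union of its two positions. We may thus assume that $B=[p]\times[q]$ and, after enlarging it, that $p+q=\min\{\sigma,m+n\}$. The values of $p$ with $p\le m$, $q\le n$ and $pq\ge a$ form an interval. Two consecutive rectangles $[p]\times[q]$ and $[p+1]\times[q-1]$ both lie in $[p+1]\times[q]$, so they give the same component.\qed

\subsection{Proof of Proposition~\ref{P:pure}}
A site of $\Lambda$ has \emph{phase} $i$ in $A$ if $A$ and $P_i$ agree at that site. A \emph{wall} is an edge of $\Z^2$ that meets $\Lambda$ and whose ends are both occupied or both empty, where sites outside $\Lambda$ count as empty. An edge inside $\Lambda$ is a wall exactly when its ends have different phases. The number of walls is
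\begin{equation}\label{eq:walls}
2mn+m+n-T_2(A)=2mn+m+n-4|A|+2e(A).
\end{equation}
A \emph{domino} is a pair of adjacent sites of the same phase. It consists of a particle and a hole, and swapping them changes both phases. If $\omega$ of the six edges leaving the domino are walls, then by \eqref{eq:walls} this swap changes $e$ by $3-\omega$. If a domino lies along a side of $\Lambda$, exactly one of its two edges across that side is a wall.

\emph{Claim.} Let $R$ be a connected component of the sites of one phase. Suppose that $|R|\ge2$ and that $R$ does not touch all four sides of $\Lambda$. Then the phase of a nonempty subset of $R$ can be changed by a path that raises $e$ by at most $1$ along the way and does not raise it overall.

By symmetry, assume that $R$ misses the top row. Let $I$ be a maximal horizontal segment in the highest row of $R$. All edges going up from $I$ are walls. So are the horizontal edges that leave $I$ and stay in $\Lambda$.

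If $|I|=1$, the site below $I$ is in $R$. The vertical domino they form has a wall on top and at least one on each side, so $\omega\ge3$. If $|I|\ge2$ and a horizontal edge leaving $I$ is a wall, the horizontal domino at that end has $\omega\ge3$. In both cases one swap suffices.

Otherwise $I$ is an entire row with both ends occupied, so its length is odd. Suppose that some edge going down from $I$ is a wall. By symmetry it does not start at the last site. Cover all sites of $I$ but the last by horizontal dominoes, and swap these from left to right. The first has $\omega\ge2$ and the others have $\omega\ge3$, without counting downward edges. One of them has a further wall below it, which proves the claim in this case. If no downward edge is a wall, then $I$ is not the bottom row, because it contains a hole, and the whole next row lies in $R$. Swap the vertical dominoes of these two rows from left to right. The first has $\omega\ge2$, the last has $\omega\ge4$, and the others have $\omega\ge3$. The claim follows.

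Apply the claim to components of phase $1$ for as long as possible. This terminates, since the number of sites of phase $1$ decreases. At the end, either all components of phase $1$ are single sites, or one of them touches all four sides. In the second case, apply the claim to components of phase $0$ for as long as possible. None of them can touch all four sides, because a left-right path and a top-bottom path always share a site. So in both cases we arrive at a configuration $(P_i\setminus U)\cup W$, where $U\subseteq P_i$, $W\cap P_i=\emptyset$, and no edge joins $U$ to $W$. Moving a particle from $W$ to $U$ lowers $e$ and preserves this form. When $U$ or $W$ is exhausted, the configuration is pure.

For the second statement, order $\Lambda$ by listing first $P_i$ and then the other sites by increasing $\deg_\Lambda$. Let $M_i(a)$ be the set of the first $a$ sites. A $P_i$-pure configuration $A$ has $e(A)=\sum_{x\in A\setminus P_i}\deg_\Lambda x$. Repeatedly moving its last particle to its first hole leads to $M_i(a)$ without raising $e$. We note for later use that $e(M_i(a))$ is a convex function of $a$.\qed

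\subsection{Proof of Proposition~\ref{P:join}}
List the sites as $v_1=(1,1),v_2,\dots,v_N$, going through the columns in order and reversing direction after each column. The sites of odd index form $P_1$. For $0\le s\le N$ put
\[
Z_s=\{v_i:i\le s,\ i\text{ odd}\}\cup\{v_i:i>s,\ i\text{ even}\}.
\]
Then $Z_0=P_0$, and $Z_s$ and $Z_{s+2}$ differ by a swap. Every edge inside $Z_s$ joins some $v_i$ with $i\le s$ odd to a site of index greater than $s$. Write $s=cm+u$ with $0\le u<m$. A horizontal edge of this kind has $(c-1)m<i\le cm-u$ or $cm<i\le cm+u$. The first range is absent if $c=0$, and the second if $c=n-1$. A vertical edge of this kind has $i=s$. Counting odd values of $i$ gives the following.
\begin{itemize}
\item If $s$ is even, then $|Z_s|=a_0$ and $e(Z_s)\le\lfloor(m-u)/2\rfloor+\lfloor u/2\rfloor\le\mu$.
\item If $s$ is odd and $m$ is even, then $|Z_s|=a_0+1$ and $e(Z_s)\le\mu+2$. If moreover $s<m$ or $s>N-m$, then $e(Z_s)\le\mu+1$.
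\end{itemize}

Let $j\le0$. Add particles to $X$ until it equals $P_0$, follow $Z_0,Z_2,\dots,Z_{2a_0}\subseteq P_1$, and pass through $P_1$ to $Y$ by flips. Since $t\ge0$ and $\mu\le t+a_0-a$, Lemma~\ref{L:flip}(i) applies.

Let $j>0$. It suffices to find $a'\le a$ and a path between a $P_0$-pure and a $P_1$-pure configuration of size $a'$ on which $e\le t-3(a-a')$. Indeed, the inequality $e(M_i(r))\le t-3(a-r)$ then holds for $r=a'$ and for $r=a$, and by convexity for all $r$ in between. So Lemma~\ref{L:flip}(ii) applies to the sequence that goes from $X$ to $M_0(a)$, down to $M_0(a')$, across to $M_1(a')$, up to $M_1(a)$ and on to $Y$.

If $t\ge\mu+3j$, take $a'=a_0$ and the path $Z_0,Z_2,\dots,Z_{2a_0}$. Now let $m$ be even. It is enough to give, for $r=1,2,3$, such a path of size $a_0+r$ with $e\le\mu+2r$; we then take $a'=a_0+\min\{j,3\}$. For odd $s$ put
\[
p_s=\begin{cases}v_{m+1},&s<m,\\ v_m,&s>m,\end{cases}
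\qquad\qquad
q_s=\begin{cases}v_{N-m+1},&s<N-m,\\ v_{N-m},&s>N-m.\end{cases}
\]
These are holes of $Z_s$. The sites $v_m$ and $v_{N-m+1}$ are corners of $\Lambda$. The sites $v_{m+1}$ and $v_{N-m}$ have three neighbors in $\Lambda$, but they are used only when $e(Z_s)\le\mu+1$, and never together. So the three sequences $Z_s$, $Z_s+p_s$ and $Z_s+p_s+q_s$, for $s=1,3,\dots,N-1$, satisfy $e\le\mu+2$, $e\le\mu+4$ and $e\le\mu+6$. Their consecutive terms are equal or differ by a swap, because $Z_{m-1}+v_{m+1}=Z_{m+1}+v_m$, and likewise at $N-m$. Each starts at a superset of $P_0$ and ends at a superset of $P_1$.\qed

\subsection{Proof of Proposition~\ref{P:separate}}
In each case we assign a value $\chi(A)\in\{0,1\}$ to every configuration of size $a$ with $e(A)\le t$. It will be unchanged by swaps between such configurations and reversed by the reflection.

A set of sites is \emph{uniform} if they all have the same phase. For a $2\times n$ strip $\Gamma$ with $n\ge2$ we have
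\begin{equation}\label{eq:ladder}
e(A\cap\Gamma)-|A\cap\Gamma|\ge-n,\qquad\text{with equality only if $\Gamma$ is uniform.}
\end{equation}
Indeed, $|A\cap\Gamma|-e(A\cap\Gamma)$ is at most the number of components of $A\cap\Gamma$. One site from each component gives an independent set. Such a set has at most $n$ sites, with equality only for a checkerboard, and any further site would connect two of its sites.

\begin{lem}\label{L:ladder}
In an $m\times n$ rectangle with $2\le m\le n$, let $e(A)-|A|<\lfloor m/2\rfloor-\lceil mn/2\rceil$. Then $A$ has a uniform pair of adjacent rows and a uniform pair of adjacent columns, and all such pairs have the same phase $\chi(A)$. Two such configurations that differ in at most two sites have the same $\chi$.
\end{lem}

\begin{proof}
Split the rectangle into $\lfloor m/2\rfloor$ horizontal strips and at most one further row, on which $e-|\cdot|\ge-\lceil n/2\rceil$. If no strip were uniform, \eqref{eq:ladder} would contradict the hypothesis. The same argument applies to columns. A horizontal and a vertical strip share four sites, which gives the remaining assertions.
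\end{proof}

\emph{Case $t<\mu+j$.} Here $e(A)-|A|<\mu-mn/2$, so Lemma~\ref{L:ladder} provides $\chi$.

\emph{Case $t<\mu+3j-3$.} Let $\Lambda'$ be the $(m-2)\times(n-2)$ rectangle inside the rim. Put $H=\Lambda\setminus A$ and $H'=H\cap\Lambda'$. Then
\[
e(A)=e(\Lambda)-\sum_{x\in H}\deg_\Lambda x+e(H)\ge e(\Lambda)-3|H|-|H'|+e(H').
\]
With $e(\Lambda)=2mn-m-n$ and $|H|=mn/2-j$, this gives $e(H')-|H'|<(\mu-1)-(m-2)(n-2)/2$. Apply Lemma~\ref{L:ladder} to $H'$ in $\Lambda'$.

\emph{Case $t<\mu+2j$, with $m,n\ge6$ even.} By \eqref{eq:walls} there are at most $(m+n)+(m-2)$ walls. Assign to each side of $\Lambda$ the edges along it and the edges that leave $\Lambda$ across it. Suppose that a side has $\ell$ sites, $r$ runs along it, and $h$ pairs of adjacent holes. Then $\ell-r+h\ge\ell/2+h$ of its edges are walls. So the four sides account for at least $m+n$ walls. At most $m-2$ walls are left for the other edges, which lie along rows $2,\dots,m-1$ and along columns $2,\dots,n-1$.

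Suppose that no row of $\Lambda'$ is uniform. These rows then use up all $m-2$ walls. So columns $2,\dots,n-1$ of $\Lambda$ are uniform, and no side contains two adjacent holes. Two adjacent ones among these columns have different phases, so they carry the same alternating pattern. Since $m$ is even, both have a hole at the top or both have a hole at the bottom, a contradiction. Hence $\Lambda'$ has a uniform row and, in the same way, a uniform column. Let $\chi(A)$ be the common phase of all its uniform rows and columns.

Suppose that a swap leads from $A$ to $A'$ with $\chi(A')\neq\chi(A)$. Let row $r$ and column $c$ of $\Lambda'$ be uniform in $A$, and let row $r'$ and column $c'$ be uniform in $A'$. Every line of $\Lambda'$ has at least four sites, so $r\ne r'$ and $c\ne c'$. The swapped sites must then be $(r,c')$ and $(r',c)$. Thus in $A$ every row of $\Lambda'$ other than $r$ contains both phases, and so does every column other than $c$. This gives $m+n-6>m-2$ walls, a contradiction.\qed

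\section{Proofs for the higher-dimensional model}\label{A:d}

\subsection{Proof of Proposition~\ref{P:compress}}
For a finite set $U\subset\Z^d$, the \emph{cutwidth} $\cw(U)$ is the least $\kappa$ for which $U$ can be ordered so that at most $\kappa$ edges join any initial segment to the rest of $U$.

\begin{lem}\label{L:cycle}
Let $|X|=|Y|$, and suppose that $X\setminus Y$ and $Y\setminus X$ have cutwidth at most $\kappa$. Then $X$ and $Y$ are joined above $\min\{e(X),e(Y)\}-2\kappa$.
\end{lem}

\begin{proof}
Assume that $e(Y)\ge e(X)$. List $U=X\setminus Y$ as $u_1,\dots,u_k$ and $W=Y\setminus X$ as $w_1,\dots,w_k$, in optimal orders. Put
\[
\gamma_i=\deg_{X\cap Y}w_i+\tfrac12\deg_Ww_i-\deg_{X\cap Y}u_i-\tfrac12\deg_Uu_i .
\]
Then $\sum\gamma_i=e(Y)-e(X)\ge0$. Perform the swaps $u_i\to w_i$ for $i$ in a set $I$. This changes $e$ by at least $\sum_{i\in I}\gamma_i$, minus half the number of edges inside $U$ or inside $W$ that have exactly one end indexed by $I$. If $I$ is a cyclic interval, there are at most $4\kappa$ such edges. Now perform all the swaps in cyclic order, starting just after an index that minimizes the partial sums of the $\gamma_i$. Then $\sum_{i\in I}\gamma_i\ge0$ at all times.
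\end{proof}

We also need a standard separator bound (compare~\cite{MTTV}): if $k\ge2$ and $U\subset\Z^k$ has $M$ points, then $\cw(U)=O(M^{1-1/k})$. To see this, let $l_i$ be the largest integer such that fewer than $M/(4k)$ points have $x_i<l_i$, and define $r_i$ symmetrically. The box $\prod[l_i,r_i]$ contains more than $M/2$ points, so one of its sides has at least $(M/2)^{1/k}$ sites. Hence some coordinate hyperplane through the box contains at most $2M^{1-1/k}$ points and leaves at most $(1-\frac1{4k})M$ on each side. Order the two sides recursively, put the hyperplane between them, and sum a geometric series.

Put $\kappa=\min\{b,n^{d-1}\}^{(d-2)/(d-1)}$. Call $U\subseteq\Lambda$ \emph{thin} if $|U|\le b$ and there is a coordinate direction in which no two of its sites are adjacent. Each component of a thin set lies in a hyperplane, so its cutwidth is $O(\kappa)$.

Starting from a member of $S(a,b)$, we apply two operations. Each keeps the size, does not lower $e$, removes a thin set and adds a thin set. So the number of runs stays at most $b/2$, and by Lemma~\ref{L:cycle} the operations can be carried out above $e_0-O(\kappa)$. Each also lowers $\sum_{x\in A}\sum_i3^{x_i}$, so the process stops. The operations are slowed-down compressions in the spirit of~\cite{BL}, and the first is a discrete form of continuous Steiner symmetrization~\cite{Brock}.

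\emph{First operation.} Suppose that some run in direction $i$ does not start at $x_i=1$. Shift all such runs in direction $i$ down by one. The overlap of two runs on adjacent lines is unchanged if both or neither move. If only one moves, the other starts at $x_i=1$, and the overlap does not decrease. So $e$ does not decrease. Each moving run loses its top site and gains the site below its bottom, so the removed and the added set are thin. If this operation does not apply in any direction, then $A$ is a down-set of $\Lambda$.

\emph{Second operation.} Let $A$ be a down-set, and fix directions $i\ne i'$. Each plane parallel to these directions meets $A$ in a Young diagram. Let $\lambda_r$ be the length of its row $x_i=r$. Call $h\ge2$ \emph{bad} if in some such plane $\lambda_h\ge1$ and $\lambda_{h-1}<h-1$. Suppose that a bad $h$ exists, and take the largest. In each plane let $\nu$ be the number of rows $r<h$ with $\lambda_r<h-1$, and put $s=\min\{\lambda_h,\nu\}$. Shorten row $h$ by $s$, and lengthen each of the rows $h-s,\dots,h-1$ by one. The new lengths are
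\[
\lambda_h'=\max\{\lambda_h-\nu,0\},\qquad\lambda_r'=\lambda_r+[\,r\ge h-\lambda_h\text{ and }\lambda_r<h-1\,]\quad(r<h).
\]
These are nondecreasing functions of the sequence $\lambda$. So the sections of $A$ in two adjacent planes, which were nested, remain nested. They also keep their sizes, so the number of edges between them is unchanged.

Now consider a plane with $s\ge1$. There $\lambda_{h+1}=0$, because $h+1$ is not bad. Shortening row $h$ destroys $2s$ edges if $s<\lambda_h$, and $2s-1$ edges if $s=\lambda_h$. Add the new sites from the bottom up. Each has a left neighbor, and each but the first has a lower neighbor. If $s<\lambda_h$, then $s=\nu<\lambda_h<h-1$. In that case row $h-s-1$ exists and has length at least $h-1$, so the first new site has a lower neighbor too. Thus $e$ does not decrease. The removed sites lie in the hyperplane $x_i=h$, and there is at most one added site on each line in direction $i'$, so both sets are thin. The sum $\sum_{x}\sum_i3^{x_i}$ drops because $3^h>2\cdot3^{h-1}$.

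When the process stops, we have a down-set $A$ with the following property. If $x\in A$ and $x_i\ge2$, then replacing both $x_i$ and any other coordinate by $x_i-1$ gives a point of $A$. Start from a point with the largest coordinate $r$ that occurs in $A$, and do this for each of the other $d-1$ coordinates in turn. We get
\[
[r-d+1]^d\subseteq A\subseteq[r]^d,
\]
where $[k]=\emptyset$ for $k\le0$. Counting runs shows that $r=O(\min\{b,n^{d-1}\}^{1/(d-1)})$. Two such sets of the same size have values of $r$ that differ by less than $d$. So they agree outside the shell $[r+d]^d\setminus[r-d]^d$. Order this shell by the sum of the coordinates. Each value of the sum is taken by $O(r^{d-2})$ of its sites, so the shell has cutwidth $O(r^{d-2})=O(\kappa)$. A last application of Lemma~\ref{L:cycle} joins the two sets.\qed

\subsection{Proof of Lemma~\ref{L:interpolate}}
We replace $X$ by $Y$ on a changing set $W$ that has small boundary and receives a proportional share of the changes in size and in $e$. As in the rounding method of Beck and Fiala~\cite{BF}, we use that a linear system with few equations has solutions with few fractional coordinates.

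Let $\Omega=[2^K]^d$, where $n\le2^K<2n$. For $v\in\Omega$ put
\[
q(v)=1_Y(v)-1_X(v),\qquad g(v)=\tfrac12\bigl(1_Y(v)\deg_Yv-1_X(v)\deg_Xv\bigr).
\]
Their sums over $\Omega$ are $|Y|-|X|$ and $e(Y)-e(X)$; let $\bar q$ and $\bar g$ be their averages. For $W\subseteq\Omega$ put $Z(W)=(X\setminus W)\cup(Y\cap W)$, and let $\partial W$ be the set of edges of $\Omega$ with exactly one end in $W$. Checking one edge at a time gives
\begin{equation}\label{eq:linear}
|Z(W)|=|X|+\sum_{v\in W}q(v),\qquad\Bigl|e(Z(W))-e(X)-\sum_{v\in W}g(v)\Bigr|\le|\partial W|.
\end{equation}

For $0\le k\le K$, let $\Pi_k$ be the polytope of all $\lambda\in[0,1]^\Omega$ that are constant on the dyadic cubes of side $2^k$ and satisfy
\[
\sum_v\lambda(v)(q(v)-\bar q)=0,\qquad\sum_v\lambda(v)(g(v)-\bar g)=0 .
\]
The constant functions $\mathbf 0$ and $\mathbf 1$ are vertices of each $\Pi_k$. Call a dyadic cube \emph{inactive} for a set of functions if all of them vanish on it or all of them equal $1$ on it, and \emph{active} otherwise. Since there are only two equations, an edge of $\Pi_k$ has at most three active cubes of side $2^k$.

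We claim that there is a walk from $\mathbf 0$ to $\mathbf 1$ along edges of $\Pi_k$, each of which has at most three active cubes of side $2^l$ for every $l\ge k$. This holds for $\Pi_K$, which is a segment. Given such a walk in $\Pi_k$, replace each of its edges by the smallest face of $\Pi_{k-1}$ containing it. Being identically $0$, or identically $1$, on a cube defines a face, so no new cube becomes active. Consecutive faces meet and therefore share a vertex. Walking along edges of these faces gives the required walk in $\Pi_{k-1}$.

For each vertex $\lambda$ of the walk in $\Pi_0$, put $W=\{v:\lambda(v)=1\}$ and $\tau=|W|/|\Omega|$. These sets go from $\emptyset$ to $\Omega$, and consecutive ones differ in at most three sites. As $\lambda$ has at most three fractional values, the sums of $q$ and $g$ over $W$ are $\bar q|W|+O(1)$ and $\bar g|W|+O(1)$. If $W\ne\Omega$, every maximal dyadic cube in $W$ has an active parent. So $W$ is a union of at most $3\cdot2^d$ cubes of each side $2^l\le|W|^{1/d}$, and hence $|\partial W|=O(|W|^{1-1/d})$. By \eqref{eq:linear}, the configurations $Z(W)$ satisfy both estimates of the lemma. Finally, change each $Z(W)$ at $O(1)$ sites of $\Lambda$ so that its size lies between $|X|$ and $|Y|$, and connect consecutive terms by $O(1)$ swaps and flips within this range of sizes. This affects only the implied constants.\qed

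\end{document}
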